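\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\osc}{\mathop{\rm osc}}
\newcommand{\supp}{\mathop{\rm supp}}
\newcommand{\meas}{\mathop{\rm meas}}

\begin{document}
\title{Localised control of quasi-periodic tori\\ at arbitrary amplitude of the perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Hamiltonian which is convex in the actions, autonomous or periodically forced, can be given an invariant (KAM) torus of any prescribed Diophantine frequency by a control term which depends only on the angles. The system need not be close to integrable, and the number of degrees of freedom is arbitrary. The control term is smooth, uniformly bounded, and supported on a set of angles of {\em arbitrarily small measure}. For a perturbation of amplitude $\varepsilon$ of a uniformly convex Hamiltonian, it is of order $\varepsilon^2$ for every $\varepsilon$. For forced systems, the localisation does not increase the infimum of the amplitudes needed. We apply these results to a forced pendulum, to coupled rotors and to geodesic flows.
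\end{abstract}

\section{Introduction}

Invariant tori limit transport in Hamiltonian systems, and they break up when the perturbation is increased. One way of controlling chaos is to rebuild one of them by adding a suitable term to the Hamiltonian. This strategy has been developed for magnetised plasmas and tested on an electron beam~\cite{plasma,field,twt}.

Three requirements are natural for such a control. It should work beyond the threshold of break-up, since below this threshold the torus is already there. It should act on as small a region as possible. Finally the motion on the restored torus should be quasi-periodic, with a frequency chosen in advance, since it is this property which makes the torus stable under further perturbations.

In this article we consider Hamiltonians $H(A,\theta)$ with $(A,\theta)\in\R^L\times\T^L$ and $L\geq2$, and control terms $f(\theta)$ which do not involve the actions. The guiding example is
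\begin{equation}
\label{eqn:H}
H(A,\theta)=\omega\cdot A+\varepsilon v(\theta)+\varepsilon w(\theta)\cdot A+Q(A,\theta),
\end{equation}
where $Q=O(|A|^2)$ and $\omega$ is Diophantine.

In Ref.~\cite{VCCL}, Vittot, Chandre, Ciraolo and Lima, building on Ref.~\cite{vittot}, introduced for Hamiltonian~(\ref{eqn:H}) the control term
\begin{equation}
\label{eqn:old}
f_0(\theta)=-\varepsilon w\cdot b-Q(b,\theta),\qquad b=-\varepsilon\Gamma\partial_\theta v,
\end{equation}
where $\Gamma$ is the pseudo-inverse of $\omega\cdot\partial_\theta$. It is of order $\varepsilon^2$ and can be cut off in the actions. Their result is stated for small perturbations. It was then shown in Refs.~\cite{local,field} that the torus $A=b(\theta)$ is invariant under $H+f_0$ for every $\varepsilon$. This construction has two limitations. First, $f_0$ acts in general at almost all angles. Second, the motion on the torus is not controlled: it is generated by a vector field $\omega+O(\varepsilon)$, which may have attracting periodic orbits even for small $\varepsilon$ (see Remark~2). For $L=2$ one can turn to the global theory of circle maps~\cite{herman} once the rotation number has been adjusted. There is no such theory for $L\geq3$.

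The main result of this article removes both limitations when $H$ is convex in the actions. For every Diophantine $\omega$ there is a constant $C$ such that, for every $\sigma>0$, one can find a smooth function $f(\theta)$ with
\begin{equation}
\label{eqn:main}
\meas(\supp f)<\sigma,\qquad \sup|f|\leq C,
\end{equation}
for which $H+f$ has an invariant Lagrangian torus $A=\eta(\theta)$ whose flow is smoothly conjugate to $\theta\mapsto\theta+\omega t$. There is no smallness hypothesis on $H$. The control is arbitrarily small in every space $L^q$ with $q<\infty$, and an example shows that this fails for $q=\infty$. The same torus is invariant under
\[
H_c(A,\theta)=H(A,\theta)+f(\theta)\,\Omega(|A-\eta(\theta)|),
\]
where $\Omega$ is any smooth cut-off equal to $1$ near $0$, so the control is localised in the actions as well. For Hamiltonian~(\ref{eqn:H}) with $Q$ uniformly convex we obtain $C=O(\varepsilon^2)$ for all $\varepsilon$. For periodically forced systems the amplitude can be taken arbitrarily close to the infimum over all control terms $f(\theta)$, localised or not.

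The mechanism is as follows. A very thin potential barrier, which trajectories are only just able to cross, holds them for a long time while they slide along it. Many such barriers, suitably oriented, occupy almost no volume and yet determine the mean velocity.

Several ingredients are borrowed. The fast oscillations are corrugations in the sense of convex integration~\cite{gromov}, and Lemma~1 is a smooth version of a standard construction for implicit equations~\cite{DM}. Sliding motions go back to Filippov~\cite{filippov}, and the fast alternation of vector fields is the chattering of control theory~\cite{gamk}. The last step uses the normal form of Arnold and Moser~\cite{arnold,moser}. Among related results, smoothing a weak KAM solution~\cite{fathi} gives an invariant graph for a potential which is small in $L^q$, but does not make the motion on it quasi-periodic. Approximate controllability by time-dependent potentials or gradient flows is studied in Refs.~\cite{BP,KPS,KMP}, where the aim is to approach a given transformation rather than to create an invariant torus.

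In Sec.~\ref{sec:theory} we construct the control term and prove Eq.~(\ref{eqn:main}). In Sec.~\ref{sec:appl} we estimate its amplitude for Hamiltonian~(\ref{eqn:H}), for a forced pendulum and coupled rotors, and for geodesic flows. Two auxiliary lemmas are proved in the appendices.

\section{Localised control at arbitrary amplitude}
\label{sec:theory}

\subsection{Control of a graph: toward a control of the frequency}

{\em Notation:} We set $\T^L=(\R/2\pi{\mathbb Z})^L$, with total measure $1$, and $\partial=\partial_\theta$. Smooth means $C^\infty$, and $\osc f=\max f-\min f$. The vector $\omega$ is Diophantine: $|\omega\cdot k|\geq\gamma|k|^{-\tau_0}$ for some $\gamma,\tau_0>0$ and all non-zero $k\in{\mathbb Z}^L$. The operator $\Gamma$ divides the Fourier coefficient of index $k\neq0$ by $i\omega\cdot k$ and removes the mean value ${\mathcal R}$, so that $\omega\cdot\partial\,\Gamma=1-{\mathcal R}$. Conjugacies are smooth diffeomorphisms of $\T^L$ homotopic to the identity.

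\medskip
We consider two classes of smooth Hamiltonians.
\begin{itemize}
\item[(A)] {\em Autonomous systems.} The matrix $\partial_A^2H$ is positive definite, and $H/|A|\to+\infty$ as $|A|\to\infty$, uniformly in $\theta$.
\item[(F)] {\em Forced systems.} $H=A_1+h(A',\theta)$, where $A'=(A_2,\dots,A_L)$ and $h$ satisfies the same two conditions with respect to $A'$. The angle $\theta_1$ is the time, and $\omega=(1,\omega')$.
\end{itemize}
The velocities $\partial_AH$ lie in the affine space $\cV$, equal to $\R^L$ in case (A) and to $\{\nu\in\R^L:\nu_1=1\}$ in case (F). Interiors of sets of velocities are taken in $\cV$.

A {\em closed field} is a map $\eta=c+\partial u$, with $c\in\R^L$ and $u$ smooth on $\T^L$. We associate with it the vector field
\[
X_\eta(\theta)=\partial_AH(\eta(\theta),\theta).
\]
The matrix $\partial\eta$ is symmetric. Hence, along the flow of $H+f$ and at a point of the graph $A=\eta(\theta)$,
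\[
\frac{d}{dt}\bigl(A-\eta(\theta)\bigr)=-\partial\bigl[H(\eta(\theta),\theta)+f(\theta)\bigr].
\]
The graph is therefore invariant if and only if, for some constant $E$,
\begin{equation}
\label{eqn:f}
f(\theta)=E-H(\eta(\theta),\theta),
\end{equation}
and the motion on it is then $\dot\theta=X_\eta(\theta)$. We call it an {\em $\omega$-torus} if moreover $X_\eta$ is conjugate to the constant field $\omega$.

Equation~(\ref{eqn:old}) is the choice $\eta=b$ in Eq.~(\ref{eqn:f}). Our problem is to choose $\eta$ so that $H(\eta,\theta)=E$ on most of $\T^L$ and, at the same time, $X_\eta$ is conjugate to $\omega$. We will use the following classical result~\cite{arnold,moser,herman,bost}.

\medskip
{\em Normal form of Arnold and Moser:} There are a neighbourhood ${\mathcal U}$ of $\omega$ in $C^\infty(\T^L,\R^L)$ and a continuous map $\lambda:{\mathcal U}\to\R^L$ such that $Y-\lambda(Y)$ is conjugate to $\omega$ for every $Y\in{\mathcal U}$.

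\medskip
In this form it is the Nash--Moser inverse function theorem~\cite{hamilton} for the map $(\Phi,\lambda)\mapsto\Phi_*\omega+\lambda$ with $\Phi(0)=0$, whose linearisation is inverted by ${\mathcal R}$ and $\Gamma$.

\subsection{Two modifications of a graph}

The first modification concentrates the control term on a small set.

\medskip
{\em Lemma~1:} Let $b$ be a closed field, let $E>\max_\theta H(b(\theta),\theta)$, and let $k\in\R^L\setminus\{0\}$ satisfy $k\cdot\omega=0$. Let $\cO$ be an open subset of phase space containing
\[
\{(A,\theta):\ A\in b(\theta)+\R k,\ H(A,\theta)\leq E\}.
\]
For every $\sigma>0$ there is a smooth function $u$ on $\T^L$ such that the graph of $\eta_0=b+\partial u$ lies in $\cO$, and $H(\eta_0(\theta),\theta)=E$ on an open set of measure larger than $1-\sigma$.

\medskip
{\em Proof:} Fix $\theta_0$. The function $a\mapsto H(b(\theta_0)+ak,\theta_0)$ is strictly convex and tends to $+\infty$ at both ends; in case (F) this holds because $k'\neq0$. It takes the value $E$ at two points $a_-<0<a_+$, with a non-zero derivative. The method of characteristics then gives smooth functions $u_\pm$ near $\theta_0$ such that
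\[
H(b+\partial u_\pm,\theta)=E,\qquad e_\pm(\theta):=u_\pm(\theta)-a_\pm k\cdot(\theta-\theta_0)=O(|\theta-\theta_0|^2).
\]

Let $U$ be a smooth $1$-periodic function with $a_-\leq U'\leq a_+$, such that $U'$ equals $a_-$ or $a_+$ outside a small part of the period. Let $\chi$ be a cut-off with values in $[0,1]$, compactly supported in the open unit ball and equal to $1$ on most of it. The function $g(z)=\delta\chi(z)U(k\cdot z/\delta)$ satisfies $\partial_z g=\chi U'k+O(\delta)$. We choose $U$, $\chi$ and then $\delta$ so that two properties hold. First, $(b(\theta_0)+\partial_z g(z),\theta_0)\in\cO$ for all $z$. Second, $\partial_z g=a_\pm k$ on two disjoint open sets $D_\pm$ which together fill a fraction larger than $1-\sigma/2$ of the ball. Take smooth functions $\zeta_\pm$ with compact support in $D_\pm$, equal to $1$ on open sets which still fill such a fraction.

For small $\varrho>0$ we set $z=(\theta-\theta_0)/\varrho$ and
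\[
u(\theta)=\varrho\, g(z)+\zeta_+(z)e_+(\theta)+\zeta_-(z)e_-(\theta).
\]
This function is supported in the ball of centre $\theta_0$ and radius $\varrho$. Since $\partial u=\partial_z g+O(\varrho)$, the graph of $b+\partial u$ lies in $\cO$ for all small $\varrho$. On the open set where $\zeta_\pm=1$ we have $\partial u=\partial u_\pm$, hence $H=E$.

Every point is thus the centre of arbitrarily small balls on which the construction succeeds. By Vitali's covering theorem, finitely many disjoint such balls cover a set of measure larger than $1-\sigma/2$. The sum of the corresponding functions $u$ has the required properties. \hfill$\Box$

\medskip
The second modification adjusts the motion. Let $\eta_0$ be a closed field, $X_0=X_{\eta_0}$, and $\cO$ an open set containing the graph of $\eta_0$. Let $S$ be a smooth function on $\R^L$ such that
\begin{equation}
\label{eqn:S}
S-\frac{\theta_1}{2\pi}\ \mbox{ is periodic},\qquad \omega\cdot\partial S>0,\qquad X_0\cdot\partial S>0.
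\end{equation}
We say that $\nu$ is a {\em sliding velocity} at $\theta$ if $\nu=\partial_AH(p,\theta)$ for some $p\neq\eta_0(\theta)$ such that
\begin{itemize}
\item[(a)] $k\cdot\nu=0$, where $k=\eta_0(\theta)-p$;
\item[(b)] $(A,\theta)\in\cO$ and $\partial S(\theta)\cdot\partial_AH(A,\theta)>0$ for all $A$ in the segment $[p,\eta_0(\theta)]$.
\end{itemize}
Condition (a) implies that $H$ is strictly convex on the line $p+\R k$ and has its minimum there at $p$. In particular $H$ increases from $p$ to $\eta_0(\theta)$, and $k\cdot\partial_AH>0$ on this segment except at $p$.

\medskip
{\em Lemma~2:} Assume that, for every $\theta$, the vector $\omega$ is interior to the convex hull of $X_0(\theta)$ and of the sliding velocities at $\theta$. For every $\sigma\in(0,1)$ there is a closed field $\eta$ with graph in $\cO$, such that $X_\eta$ is conjugate to $\omega$ and $\meas\supp(\eta-\eta_0)<\sigma$.

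\medskip
{\em Proof:} We proceed in four steps:

\noindent $(i)$ We design thin layers whose mean velocity is close to a sliding velocity.\\
$(ii)$ We alternate these mean velocities so as to imitate a constant field $\omega+\mu$.\\
$(iii)$ We insert the layers into $\eta_0$.\\
$(iv)$ We choose $\mu$ so that the conjugacy is exact.

\medskip
\noindent $(i)$ Fix $\theta_0$ and a sliding velocity $\nu$ at $\theta_0$, with its vector $k$. We write $\nu_a(\theta)=\partial_AH(\eta_0(\theta)+ak,\theta)$, so that $\nu_{-1}(\theta_0)=\nu$. There is $a_0>0$ such that, at $\theta=\theta_0$ and for $-1<a\leq a_0$,
\begin{equation}
\label{eqn:open}
(\eta_0+ak,\theta)\in\cO,\qquad \partial S\cdot\nu_a>0,\qquad k\cdot\nu_a>0.
\end{equation}
For small $\xi>0$, choose a smooth $1$-periodic function $U$, supported in $[0,\sigma/2]$ modulo $1$, such that
\[
-1+\xi^2\leq U'\leq a_0,\qquad U'=-1+\xi^2\ \mbox{ on an interval of length }\xi.
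\]
This is possible because a negative bump of $U'$ of width $2\xi$ can be compensated on the rest of $[0,\sigma/2]$.

Conditions~(\ref{eqn:open}) remain true for $-1+\xi^2\leq a\leq a_0$ and $\theta$ in the closure of a small ball $B$ centred at $\theta_0$. Let $\chi$ be a cut-off with compact support in $B$, with values in $[0,1]$ and $\chi(\theta_0)=1$. For $r\in[0,1]$ and $\theta\in B$ we define
\begin{equation}
\label{eqn:G}
G(\theta,r)=\left(\int_0^1\frac{d\varphi}{k\cdot\nu_a}\right)^{-1}\int_0^1\frac{\nu_a\,d\varphi}{k\cdot\nu_a},\qquad a=r\chi(\theta)U'(\varphi),
\end{equation}
and we set $G=X_0$ outside $B$. The field $G$ is smooth, takes its values in $\cV$, and satisfies $\partial S\cdot G>0$ and $G(\theta,0)=X_0(\theta)$.

We claim that $G(\theta_0,1)\to\nu$ as $\xi\to0$. Since $k\cdot\nu_a(\theta_0)=O(1+a)$, the total mass of the weight $d\varphi/(k\cdot\nu_a)$ is at least a constant times $1/\xi$. For any fixed $a_1>-1$, the mass of the set $\{U'\geq a_1\}$ stays bounded. The normalised weight therefore concentrates at $a=-1$, which proves the claim.

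By hypothesis, $\omega$ is interior to the convex hull of $X_0(\theta_0)$ and of finitely many sliding velocities. This property is stable under small displacements of these points. It still holds if we replace each sliding velocity by the corresponding $G(\theta_0,1)$ with $\xi$ small, and then $\theta_0$ by a nearby point. By compactness we obtain finitely many data $(k_j,U_j,B_j,\chi_j,G_j)$, $1\leq j\leq J$, such that $\omega$ is interior to the convex hull of the $G_j(\theta,1)$ for every $\theta$. We include $X_0$ in this list by allowing one index with $\chi_j=0$.

Let $\cM=\{\mu\in\cV-\omega:|\mu|\leq\mu_0\}$. We take $\mu_0>0$ so small that Lemma~4 applies and that, for all $\theta$ and $\mu\in\cM$, the vector $\omega+\mu$ is interior to this hull and $(\omega+\mu)\cdot\partial S>0$. An interior point of the hull is a convex combination with positive weights. These weights extend smoothly to nearby $(\theta,\mu)$, because the $G_j(\theta,1)$ span $\cV$ affinely. A partition of unity gives smooth functions $\alpha_j(\theta,\mu)>0$ with
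\begin{equation}
\label{eqn:alpha}
\sum_j\alpha_j=1,\qquad \sum_j\alpha_j\,G_j(\theta,1)=\omega+\mu.
\end{equation}

From now on we regard $\mu$ as an additional coordinate with $\dot\mu=0$. Let $N_0=\{S=0\}$ and $N_1=\{S=1\}$, in $\R^L$. If the orbit of $y\in N_0$ under a vector field reaches $N_1$ at the point $P(y)$ after a time $\tau(y)$, we call $(P,\tau)$ the {\em return data} of this field. Convergence of return data is meant in the $C^\infty$ topology in $(y,\mu)$. Note that $N_0$ is compact modulo the periods of $\theta_2,\dots,\theta_L$.

\medskip
\noindent $(ii)$ For a vector $Y$ with $\partial S\cdot Y>0$ we write $\widehat Y=(Y,1)/(\partial S\cdot Y)\in\R^{L+1}$. The positive functions
\[
\beta_j=\alpha_j\,\frac{\partial S\cdot G_j(\theta,1)}{\partial S\cdot(\omega+\mu)}
\]
satisfy, by Eq.~(\ref{eqn:alpha}),
\[
\sum_j\beta_j=1,\qquad\sum_j\beta_j\widehat G_j(\theta,1)=\widehat{\omega+\mu}.
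\]
Set $\Lambda_0=0$ and $\Lambda_j=\beta_1+\dots+\beta_j$. Let $\Theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[1,\infty)$. For $0<2\kappa<\min\beta_j$ and $\varphi\in[0,1]$ we define
\[
r_j(\theta,\varphi)=\Theta\Bigl(\frac{\varphi-\Lambda_{j-1}}{\kappa}\Bigr)\,\Theta\Bigl(\frac{\Lambda_j-\varphi}{\kappa}\Bigr),
\]
and we extend $r_j$ periodically in $\varphi$. These smooth functions have disjoint supports and vanish near $\varphi=0$. The field
\[
F(\theta,\varphi)=X_0(\theta)+\sum_j\bigl[G_j(\theta,r_j(\theta,\varphi))-X_0(\theta)\bigr]
\]
equals $G_j(\theta,r_j)$ for $\Lambda_{j-1}\leq\varphi\leq\Lambda_j$. A change of variable in the two transition intervals gives the identity
\[
\int_0^1\widehat F\,d\varphi=\widehat{\omega+\mu}+2\kappa\sum_j\int_0^1\bigl[\widehat G_j(\theta,\Theta(s))-\widehat G_j(\theta,1)\bigr]ds.
\]
Hence the averaged field $\bar F$ of Lemma~3, taken with $\psi=S$, tends to $\omega+\mu$ in $C^\infty$ as $\kappa\to0$. For an integer $n$, the field
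\[
Z(\theta)=F(\theta,nS(\theta))
\]
is well defined on $\T^L$ and satisfies $\partial S\cdot Z>0$. By Lemma~3 its return data converge to those of $\bar F$ as $n\to\infty$. We fix $\kappa$ and then $n$ so that the return data of $Z$ are as close to those of $\omega+\mu$ as Lemma~4 requires, with a margin.

\medskip
\noindent $(iii)$ Let $\rho_j=\chi_j(\theta)\,r_j(\theta,nS(\theta))$, and let $K_j\subset B_j\times\cM$ be its support. The compact sets $K_j$ are pairwise disjoint and do not meet $\{S\in{\mathbb Z}\}$. Choose open neighbourhoods $W_j\subset B_j\times\cM$ of the $K_j$ with the same two properties. For $\delta>0$ we define the closed field
\begin{equation}
\label{eqn:eta}
\eta=\eta_0+\partial\Bigl[\delta\sum_j\rho_j\,U_j\Bigl(\frac{k_j\cdot\theta}{\delta}\Bigr)\Bigr],
\end{equation}
where $k_j\cdot\theta$ is computed in a fixed lift of $B_j$. Outside the $K_j$ we have $\eta=\eta_0$ and $X_\eta=Z=X_0$. On $W_j$,
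\[
\eta=\eta_0+\rho_jU_j'(\varphi)k_j+\delta\,U_j(\varphi)\,\partial\rho_j,\qquad\varphi=k_j\cdot\theta/\delta.
\]
By Eq.~(\ref{eqn:open}), the graph of $\eta$ lies in $\cO$ for small $\delta$. Moreover, on $W_j$ the field $X_\eta$ has the form treated in Lemma~3 with $\psi=k_j\cdot\theta$, and by Eq.~(\ref{eqn:G}) its averaged field is exactly $Z$.

Consider an orbit of $Z$ from $N_0$ to $N_1$. In $W_j$ the function $k_j\cdot\theta$ is bounded and increases at a rate bounded from below, so the orbit leaves $W_j$ in both directions of time. Since $K_j$ is compact in $W_j$, the passages through $\bigcup_jK_j$ are covered by finitely many disjoint compact arcs, each contained in one $W_j$ and with endpoints outside $K_j$. Along each arc, Lemma~3 gives the convergence of the transition map and of the transit time between the levels of $k_j\cdot\theta$ through its endpoints. Near the remaining arcs, $X_\eta$ and $Z$ coincide. By composition and compactness, the return data of $X_\eta$ are defined for small $\delta$ and converge to those of $Z$ as $\delta\to0$.

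We now estimate the support of $\eta-\eta_0$. Let $\zeta_j(\theta,\mu)\in[0,1]$ be continuous, equal to $1$ on $K_j$ and supported in $W_j$. Let $I\geq0$ be continuous and $1$-periodic, equal to $1$ on $[0,\sigma/2]$, with mean value $\langle I\rangle<\sigma$. Then
\[
\meas\supp(\eta-\eta_0)\leq\sum_j\int\zeta_j\,I\Bigl(\frac{k_j\cdot\theta}{\delta}\Bigr)d\theta\ \longrightarrow\ \langle I\rangle\sum_j\int\zeta_j\,d\theta\leq\langle I\rangle
\]
as $\delta\to0$. The convergence is uniform in $\mu$ by equicontinuity.

\medskip
\noindent $(iv)$ We fix $\delta$ small. Equation~(\ref{eqn:eta}) then defines a smooth family of closed fields indexed by $\mu\in\cM$. Each has its graph in $\cO$ and differs from $\eta_0$ on a set of measure less than $\sigma$. The fields $X_\eta$ satisfy the hypotheses of Lemma~4, so one of them is conjugate to $\omega$. \hfill$\Box$

\subsection{Localised control theory}

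We can now state the main proposition.

\medskip
{\em Proposition~1:} Let $H$ be of class (A) or (F), and let $\omega$ be Diophantine. There is a constant $C$, depending only on $H$ and $\omega$, with the following property. For every $\sigma>0$ there is a smooth function $f(\theta)$ such that $H+f$ has an $\omega$-torus contained in $\{|A|\leq C\}$, and
\[
\meas(\supp f)<\sigma,\qquad\sup|f|\leq C.
\]
In particular $\Vert f\Vert_{L^q}\leq C\sigma^{1/q}$ for $1\leq q<\infty$.

\medskip
{\em Proof:} Case (F) is contained in Proposition~2 below, so we treat case (A). Changing the signs of $A_1$ and $\theta_1$ if necessary, we assume $\omega_1>0$. Let $\Pi(\cdot,\theta)$ be the inverse of the diffeomorphism $A\mapsto\partial_AH(A,\theta)$. The set
\[
\Sigma=\{(A,\theta):H(A,\theta)\leq H(0,\theta)\}
\]
is compact. Choose positive constants such that $|A|\leq R$ and $q_-\leq\partial_A^2H\leq q_+$ on $\Sigma$. We set
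\begin{equation}
\label{eqn:c}
c_*=\max\Bigl\{\max_\theta\omega\cdot\Pi(\omega,\theta),\ |\omega|\Bigl(1+\frac{q_+}{q_-}\Bigr)R\Bigr\},\qquad c=\frac{c_*+1}{\omega_1},
\end{equation}
and $b=(c,0,\dots,0)$, $E=1+\max_\theta H(b,\theta)$.

We apply Lemma~1 with the open set $\{H<E+1,\ \omega\cdot A>c_*\}$. It gives $\eta_0=b+\partial u$ such that $H(\eta_0,\theta)=E$ on an open set of measure larger than $1-\sigma/2$. We will apply Lemma~2 with
\[
\cO=\{H<E+1\},\qquad S=\frac{c\,\theta_1+u}{2\pi c}.
\]
The gradient $\partial S$ is a positive multiple of $\eta_0$, so $\omega\cdot\partial S>0$.

Fix $\theta$, which we omit from the notation, and consider
\[
g(\nu)=\nu\cdot(\eta_0-\Pi(\nu)).
\]
We have $g(\omega)>0$ by Eq.~(\ref{eqn:c}). Convexity gives $\nu\cdot\Pi(\nu)\geq\nu\cdot A-H(A)+\min H$ for every $A$. Taking $A=(|\eta_0|+1)\nu/|\nu|$, we see that $g(\nu)\to-\infty$ as $|\nu|\to\infty$. Thus
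\[
K=\{\nu:\ g(\nu)\geq0,\ \eta_0\cdot\nu\geq\eta_0\cdot\omega/2\}
\]
is compact and contains $\omega$ in its interior. A point of $K$ where $g>0$ is the midpoint of a small segment of $K$ orthogonal to $\eta_0$, so it is not an extreme point of the convex hull of $K$. It follows that $\omega$ is interior to the convex hull of $K\cap\{g=0\}$.

Let us check that every $\nu\in K\cap\{g=0\}$ other than $X_0$ is a sliding velocity, with $p=\Pi(\nu)$ and $k=\eta_0-p$. Condition (a) is the equation $g(\nu)=0$. Let $A=p+tk$ with $0\leq t\leq1$. Then $H(A)\leq H(\eta_0)<E+1$, and
\[
\eta_0\cdot\partial_AH(A)=A\cdot\partial_AH(A)+(1-t)\,k\cdot\partial_AH(A)\geq H(A)-H(0).
\]
This is positive if $A\notin\Sigma$. If $A\in\Sigma$, the whole segment $[p,A]$ lies in $\Sigma$, because $H$ increases along it. Then $|p|\leq R$, and $|k|\geq|\eta_0|-R\geq q_+R/q_-$ by Eq.~(\ref{eqn:c}). If $M$ denotes the mean of $\partial_A^2H$ on $[p,A]$,
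\[
\eta_0\cdot\partial_AH(A)=\eta_0\cdot\nu+t(k+p)\cdot Mk\geq\eta_0\cdot\nu+t|k|\bigl(q_-|k|-q_+R\bigr)>0.
\]
This proves (b). There is at least one such $\nu$, since the hull has a non-empty interior, and the case $t=1$ gives the last condition in Eq.~(\ref{eqn:S}).

Lemma~2, applied with $\sigma/2$, provides $\eta$, and we define $f$ by Eq.~(\ref{eqn:f}). The graph of $\eta$ is an $\omega$-torus of $H+f$, and $\meas(\supp f)<\sigma$. This graph lies in the bounded set $\cO$, and
\begin{equation}
\label{eqn:boundA}
-1<f\leq E-\min H.
\end{equation}
Neither bound depends on $\sigma$. \hfill$\Box$

\medskip
For forced systems we can be precise about the amplitude. We define
\[
m(\theta)=\min_A\bigl[H(A,\theta)-\omega\cdot A\bigr]=\min_{A'}\bigl[h(A',\theta)-\omega'\cdot A'\bigr]
\]
and, for a closed field $b$,
\begin{equation}
\label{eqn:Delta}
\Delta(b)=\max_\theta H(b(\theta),\theta)-\min_\theta\bigl[\omega\cdot b(\theta)+m(\theta)\bigr]\geq0.
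\end{equation}

\medskip
{\em Proposition~2:} Let $H$ be of class (F), let $\omega$ be Diophantine and let $0<\sigma<1$.
\begin{itemize}
\item[(1)] For every closed field $b$ there is a smooth $f(\theta)$ such that $H+f$ has an $\omega$-torus, and
\[
\meas(\supp f)<\sigma,\qquad-\sigma\leq f\leq\Delta(b)+\sigma.
\]
The torus lies in a bounded set which does not depend on $\sigma$.
\item[(2)] Let $\Delta_*$ be the infimum of $\osc f$ over all smooth $f(\theta)$ such that $H+f$ has an $\omega$-torus. There is such an $f$ with $\meas(\supp f)<\sigma$ and $\osc f<\Delta_*+\sigma$.
\end{itemize}

{\em Proof:} (1) Write $\Delta(b)=E_+-E_-$ for the two terms of Eq.~(\ref{eqn:Delta}). Let $\sigma'=\sigma/2$ and $E=E_++\sigma'$. We use
\[
\cO=\{H<E+\sigma',\ \ \omega\cdot A+m(\theta)>E_--\sigma'\},\qquad S=\frac{\theta_1}{2\pi}.
\]
The fibres of $\cO$ are convex, and $E_--\sigma'<H<E+\sigma'$ on $\cO$. On this set both $\omega\cdot A$ and $h-\omega'\cdot A'$ are bounded, hence so is $A$, independently of $\sigma$. Since $\omega\cdot A$ is constant on the lines $b(\theta)+\R k$, Lemma~1 applies and gives $\eta_0$, with exceptional measure less than $\sigma'$. The conditions involving $\partial S$ hold because $\partial S\cdot\partial_AH=1/2\pi$.

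Fix $\theta$. For $\nu=(1,\nu')$, define $p=(p_1,p')$ by
\[
\partial_{A'}h(p',\theta)=\nu',\qquad(\eta_0-p)\cdot\nu=0.
\]
The first equation determines $p'$ and the second determines $p_1$, both continuously in $\nu$. Convexity gives $H(p)\leq H(\eta_0)$, and $\omega\cdot p\to\omega\cdot\eta_0$ as $\nu\to\omega$. For $\nu$ near $\omega$ the point $p$ is therefore in the fibre of $\cO$, and so is the segment $[p,\eta_0]$. Thus every $\nu$ near $\omega$ is a sliding velocity or is equal to $X_0(\theta)$. Lemma~2, applied with $\sigma'$, gives $\eta$. The function~(\ref{eqn:f}) satisfies $-\sigma'<f<\Delta(b)+2\sigma'$ and $\meas(\supp f)<\sigma$.

(2) Let $f_1$ be such that $\osc f_1<\Delta_*+\sigma/2$ and $H+f_1$ has an $\omega$-torus $A=b(\theta)$. Write $X_b=\Phi_*\omega$. The function $\Phi_1(\vartheta)-\vartheta_1$ is periodic and invariant under the linear flow, hence constant, and we may take it to be zero. We perform the canonical transformation
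\[
\theta=\Phi(\vartheta),\qquad \tilde A=D\Phi(\vartheta)^{T}A.
\]
The actions $A'$ and $\tilde A'$ are related by an invertible linear map, and $A_1-\tilde A_1$ is linear in $\tilde A'$. The new Hamiltonian is therefore of class (F). The transformation preserves closed fields, $\omega$-tori and functions of the angles, and it changes the measure of a set of angles by a bounded factor.

In the new variables $X_b=\omega$, which means that $b$ minimises $H-\omega\cdot A$ in each fibre. Hence $\omega\cdot b+m=H(b,\cdot)$, and $\Delta(b)=\osc H(b,\cdot)=\osc f_1$. We conclude by applying (1) in these variables, with a sufficiently small value of $\sigma$. \hfill$\Box$

\medskip
{\em Remark~1: Robustness.} In coordinates where an $\omega$-torus is $A=0$ and its flow is linear, the Hessian in $A$ (in $A'$ for a forced system) is positive definite. By Kolmogorov's theorem~\cite{bost}, the torus persists under $C^\infty$-small changes of the potential. We can also apply Proposition~1 to $H$ plus any smooth potential. Thus the potentials which give $H$ an $\omega$-torus form a set which is open in $C^\infty$ and dense in $L^q$ for $1\leq q<\infty$. In particular, if we give up the condition on the support, $f$ can be taken to be a trigonometric polynomial of arbitrarily small $L^q$ norm.

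\medskip
{\em Remark~2: A hypothesis on $Q$ is needed.} Consider $H=A_1+(\omega_2+\varepsilon w(\theta))A_2$ with $\omega_2>0$. No control term $f(\theta)$ changes the motion of the angles. For $\varepsilon<\omega_2$, a diffeomorphism $\theta_2=\phi(\vartheta)$ conjugates $\dot\theta_2=\omega_2+\varepsilon\sin\theta_2$ to $\dot\vartheta=(\omega_2^2-\varepsilon^2)^{1/2}$. This number is a non-zero rational $p/q$ for arbitrarily small values of $\varepsilon$. Take
\[
w=\sin\theta_2+a\,\phi'(\vartheta)\sin(q\vartheta-p\theta_1),
\]
with $a>0$ as small as we wish. This function has zero mean. The phase $\psi=q\vartheta-p\theta_1$ obeys $\dot\psi=\varepsilon aq\sin\psi$, so there is an attracting periodic orbit, and the flow is not conjugate to any linear flow. The conjugacy to a linear flow stated in Proposition~1 of Ref.~\cite{VCCL} therefore needs an additional hypothesis. The reason is that the operator $\varepsilon w\cdot\Gamma\partial$ appearing in its proof loses derivatives. The invariance of the torus obtained there is not affected.

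\medskip
{\em Remark~3: Limitations.} Unlike Eq.~(\ref{eqn:old}), our control term is not given by a closed formula. Its support consists of many thin layers spread over $\T^L$, and we have no bound on its derivatives as $\sigma\to0$. The non-twist model and the delta-kicked rotor of Ref.~\cite{VCCL} are outside our hypotheses. We have not proved the analogue of Proposition~2\,(2) in case (A).

\section{Applications}
\label{sec:appl}

\subsection{Perturbations of arbitrary amplitude}

We return to Hamiltonian~(\ref{eqn:H}), with $Q(0,\theta)=0$, $\partial_AQ(0,\theta)=0$ and
\[
0<q_-\leq\partial_A^2Q\leq q_+\quad\mbox{everywhere}.
\]
In the forced case, $\omega_1=1$, the terms $w\cdot A$ and $Q$ involve only $A'$, and these bounds refer to $\partial_{A'}^2Q$.

\medskip
{\em Proposition~3:} There is a constant $C$ such that, for all $\varepsilon>0$ and $\sigma>0$, Hamiltonian~(\ref{eqn:H}) acquires an $\omega$-torus under a smooth control term with
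\[
\meas(\supp f)<\sigma,\qquad\sup|f|\leq C\varepsilon^2.
\]
In the forced case with $w=0$, one can also require $\osc f\leq\osc f_0+\sigma$, where $f_0$ is given by Eq.~(\ref{eqn:old}).

\medskip
{\em Proof:} In the forced case we take $b=-\varepsilon\Gamma\partial v$, so that $\omega\cdot b+\varepsilon v$ is constant. Since $m\geq\varepsilon v-\varepsilon^2|w|^2/(2q_-)$,
\[
\Delta(b)\leq\varepsilon^2\Bigl[\max\Bigl(\frac{q_+}{2}|\Gamma\partial v|^2-w\cdot\Gamma\partial v\Bigr)+\frac{\max|w|^2}{2q_-}\Bigr].
\]
We apply Proposition~2 with $\sigma\leq\varepsilon^2$. If $w=0$, then $m=\varepsilon v$ and $\Delta(b)=\max Q(b,\theta)$. This is equal to $\osc f_0$, because $Q\geq0$ and $b$ vanishes at the critical points of $\Gamma v$.

In the autonomous case, Kolmogorov's theorem~\cite{bost} gives an $\omega$-torus with $f=0$ for $\varepsilon\leq\varepsilon_0$. For $\varepsilon\geq\varepsilon_0$ we use the constants of Proposition~1. We have
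\[
|\Pi(\omega,\theta)|\leq\varepsilon\max|w|/q_-,
\]
and we can take $R=2(|\omega|+\varepsilon\max|w|)/q_-$. Thus $c=O(\varepsilon)$ by Eq.~(\ref{eqn:c}), and both $E$ and $\min H$ are $O(\varepsilon^2)$. Equation~(\ref{eqn:boundA}) gives the result. \hfill$\Box$

\subsection{Forced pendulum and coupled rotors}

We consider
\[
h(p,x,t)=\frac{|p|^2}{2}+\varepsilon v(x,t),\qquad(p,x)\in\R^{L-1}\times\T^{L-1}.
\]
After the translation $p=\omega'+A'$, this is Hamiltonian~(\ref{eqn:H}) in the forced case, with $w=0$ and $Q=|A'|^2/2$. We can use either $b=-\varepsilon\Gamma\partial v$ or $b=0$ in Proposition~2. For every $\varepsilon$ and any number of rotors, an $\omega$-torus is thus created by a control term supported on a set of measure less than $\sigma$, with
\[
\osc f\leq\min\Bigl\{\frac{\varepsilon^2}{2}\max|\Gamma\partial_xv|^2,\ \varepsilon\osc v\Bigr\}+\sigma.
\]

For the forced pendulum, $v=\cos x+\cos(x-t)$. If $0<\omega'<1$,
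\[
\Gamma\partial_xv=\frac{\cos x}{\omega'}-\frac{\cos(x-t)}{1-\omega'},\qquad\max|\Gamma\partial_xv|=\frac{1}{\omega'(1-\omega')}.
\]
The golden-mean torus, $\omega'=(3-\sqrt5)/2$, is reported to break up at $\varepsilon\approx0.02759$~\cite{CJ}. It is restored for every $\varepsilon$, with exactly this frequency, by a control term such that
\[
\osc f\leq\min\Bigl\{\frac{9+4\sqrt5}{2}\,\varepsilon^2,\ 4\varepsilon\Bigr\}+\sigma.
\]
The first value is the oscillation of the control term~(\ref{eqn:old}), which is non-zero almost everywhere.

\subsection{Geodesic flows}

Proposition~1 applies to the geodesic flow of any smooth Riemannian metric on $\T^L$, with or without an exact magnetic field. Here there is no potential which one could simply cancel. The following example, based on the classical ``big bump'' argument~\cite{bangert}, shows that the control term cannot in general be small in the uniform norm.

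Let $H=|A|^2/(2\rho(\theta))$, where $\rho\geq1$ is smooth, equal to $1$ outside a small ball $B$ of radius $2r$, and equal to $25$ on the concentric ball of radius $r$. We claim that any $f$ which creates an $\omega$-torus $A=\eta(\theta)$ satisfies
\[
\osc f>|\omega|^2/4.
\]
Set $W=E-f=|\eta|^2/(2\rho)$ and $W_+=\max W$. The vector $\omega$ is a time average of $X_\eta=\eta/\rho$, and $|X_\eta|^2\leq2W_+$, so $W_+\geq|\omega|^2/2$. If the claim were false, we would have $W\geq W_+/2$ everywhere.

The orbit through the centre of $B$ is dense, so it leaves $B$ in both directions of time. It is parallel to $\eta$, and $|\eta|\geq5\sqrt{W_+}$ on the inner ball. The integral of $\eta$ along this orbit, between the two exit points, is thus at least $10r\sqrt{W_+}$. Since $\eta$ is closed, this integral can also be computed along an arc of $\partial B$ of length at most $2\pi r$, where $|\eta|\leq\sqrt{2W_+}$. This gives $10\leq2\sqrt2\,\pi$, which is false. Hence the range $q<\infty$ in Proposition~1 cannot be extended.

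\appendix

\section{Averaging of transition maps}

We need first-order averaging over one fast phase~\cite{SVM}, with convergence of all derivatives.

\medskip
{\em Lemma~3:} Let $\psi$ be a smooth function on an open set $W$. Let $F(\theta,\varphi,\delta)$ be a smooth vector field on $W$, $1$-periodic in $\varphi$, with $\partial\psi\cdot F>0$ at $\delta=0$. Define, at $\delta=0$,
\[
\bar F=\left(\int_0^1\frac{d\varphi}{\partial\psi\cdot F}\right)^{-1}\int_0^1\frac{F\,d\varphi}{\partial\psi\cdot F}.
\]
Consider a compact arc of an orbit of $\bar F$ in $W$, going from the level $\psi=s_0$ to the level $\psi=s_1$. Near its initial point, the transition map and the transit time between these levels for the field $F(\theta,\psi(\theta)/\delta,\delta)$ are defined for small $\delta$. They converge in $C^\infty$ to those of $\bar F$ as $\delta\to0$.

\medskip
{\em Proof:} Near the arc we take coordinates $(s,y)$ with $s=\psi$, obtained by transporting coordinates $y$ of the initial level along $\bar F$. We use $s$ as the independent variable. The pair $z=(y,t)$ satisfies
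\[
\frac{dz}{ds}=g(s,z,s/\delta,\delta),
\]
where $g$ is smooth, periodic in its third argument, and linear in $(F,1)/(\partial\psi\cdot F)$. Its mean value $\bar g(s,z)$ at $\delta=0$ is therefore the right-hand side associated with $\bar F$. The substitution
\[
z=\tilde z+\delta\int_0^{s/\delta}\bigl[g(s,\tilde z,\varphi,0)-\bar g(s,\tilde z)\bigr]d\varphi
\]
differs from the identity by $O(\delta)$, together with all its derivatives in $\tilde z$. It leads to
\[
\frac{d\tilde z}{ds}=\bar g(s,\tilde z)+\delta\,g_1(s,\tilde z,s/\delta,\delta),
\]
where $g_1$ is smooth and periodic in its third argument. All derivatives of $g_1$ in $\tilde z$ are bounded uniformly in $\delta$. Gronwall's inequality, applied to this equation and successively to its variational equations, proves the lemma. \hfill$\Box$

\section{From return data to an exact conjugacy}

We keep the notation $S$, $N_0$, $N_1$ and $\cM$ of Lemma~2.

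\medskip
{\em Lemma~4:} If $\mu_0$ is small enough, there are an integer $l$ and a number $\gamma_1>0$ with the following property. Let $X^\mu$, $\mu\in\cM$, be a smooth family of vector fields on $\T^L$ with values in $\cV$, such that $X^\mu\cdot\partial S>0$ on $N_0$. Assume that the return data of $X^\mu$ are defined on $N_0$ and are $\gamma_1$-close in $C^l$ to those of $\omega+\mu$, for every $\mu$. Then $X^\mu$ is conjugate to $\omega$ for some $\mu\in\cM$.

\medskip
{\em Proof:} We first construct a field $Y^\mu$ which is close to $\omega+\mu$ and has the same return data $(P,\tau)$ as $X^\mu$. The function
\[
d(y)=P(y)-y-\tau(y)(\omega+\mu)
\]
is periodic on $N_0$, takes its values in $\cV-\omega$, and is $O(\gamma_1)$ in $C^l$. Choose $s_0>0$ such that $2s_0$ is less than all the return times of the fields $\omega+\mu$. Let $\zeta(s)$ be smooth, equal to $0$ near $s=0$ and to $1$ for $s\geq s_0/2$. The map
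\[
\Psi(y,s)=y+s(\omega+\mu)+\zeta(s)d(y),\qquad0\leq s\leq2s_0,
\]
induces an embedding into $\T^L$ when $d=0$, hence also for small $\gamma_1$. We set $Y^\mu=\omega+\mu+\zeta'(s)d(y)$ at the point $\Psi(y,s)$, and $Y^\mu=\omega+\mu$ elsewhere. This field is smooth in $(\theta,\mu)$, takes its values in $\cV$, and differs from $\omega+\mu$ by $O(\gamma_1)$ in $C^l$.

The orbit of $y$ under $Y^\mu$ is $\Psi(y,s)$ for $s\leq s_0$. It continues along the straight line $y+d(y)+s(\omega+\mu)$, which for small $\gamma_1$ avoids the modified region until it reaches $P(y)$ at time $\tau(y)$. So $Y^\mu$ and $X^\mu$ have the same return data.

Next we show that they are conjugate. Since $Y^\mu\cdot\partial S>0$, every point of $\R^L$ is uniquely of the form $\phi_Y^t(y)$ with $y\in N_0$ and $t\in\R$, where $\phi_Y^t$ denotes the flow. We define
\[
\Phi(\phi_Y^t(y))=\phi_X^t(y).
\]
This map intertwines the flows, and it is a local diffeomorphism because $X^\mu$ is transverse to $N_0$. It commutes with the translations by the periods of $\theta_2,\dots,\theta_L$. It is the identity on $N_0$, and also on $N_1$ since the return data agree. As $N_1$ is the translate of $N_0$ by the period of $\theta_1$, the map $\Phi$ commutes with this translation too. It therefore induces a local diffeomorphism of $\T^L$ homotopic to the identity. This is a covering of degree one, hence a diffeomorphism.

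Finally we choose $\mu$. The neighbourhood ${\mathcal U}$ of the normal form contains a $C^l$ ball around $\omega$, for some $l\geq1$. We take $\mu_0$ less than half its radius, and then $\gamma_1$ so small that $\Vert Y^\mu-\omega-\mu\Vert_{C^l}\leq\mu_0$. The field $Y^\mu-\lambda(Y^\mu)$ is conjugate to $\omega$, so $\omega$ is its average with respect to its invariant probability measure. Thus $\mu-\lambda(Y^\mu)$ is an average of $\omega+\mu-Y^\mu$, and belongs to $\cM$. By Brouwer's theorem the continuous map $\mu\mapsto\mu-\lambda(Y^\mu)$ has a fixed point in $\cM$. At this point $\lambda(Y^\mu)=0$, so $Y^\mu$ and $X^\mu$ are conjugate to $\omega$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{plasma} Ciraolo G {\em et al} 2004 Control of Hamiltonian chaos as a possible tool to control anomalous transport in fusion plasmas {\em Phys. Rev. E} {\bf 69} 056213
\bibitem{field} Chandre C, Vittot M, Ciraolo G, Ghendrih Ph and Lima R 2006 Control of stochasticity in magnetic field lines {\em Nucl. Fusion} {\bf 46} 33 (arXiv:nlin/0504033)
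\bibitem{twt} Chandre C, Ciraolo G, Doveil F, Lima R, Macor A and Vittot M 2005 Channeling chaos by building barriers {\em Phys. Rev. Lett.} {\bf 94} 074101
\bibitem{VCCL} Vittot M, Chandre C, Ciraolo G and Lima R 2005 Localised control for non-resonant Hamiltonian systems {\em Nonlinearity} {\bf 18} 423 (arXiv:nlin/0405056)
\bibitem{vittot} Vittot M 2004 Perturbation theory and control in classical or quantum mechanics by an inversion formula {\em J. Phys. A: Math. Gen.} {\bf 37} 6337
\bibitem{local} Chandre C, Ciraolo G, Lima R and Vittot M 2004 Local control of Hamiltonian chaos, arXiv:nlin/0412044
\bibitem{herman} Herman M R 1979 Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations {\em Publ. Math. IH\'ES} {\bf 49} 5
\bibitem{gromov} Gromov M 1986 {\em Partial Differential Relations} (Berlin: Springer)
\bibitem{DM} Dacorogna B and Marcellini P 1999 {\em Implicit Partial Differential Equations} (Boston: Birkh\"auser)
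\bibitem{filippov} Filippov A F 1988 {\em Differential Equations with Discontinuous Righthand Sides} (Dordrecht: Kluwer)
\bibitem{gamk} Gamkrelidze R V 1978 {\em Principles of Optimal Control Theory} (New York: Plenum)
\bibitem{arnold} Arnold V I 1961 Small denominators I: mappings of the circle onto itself {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 25} 21
\bibitem{moser} Moser J 1966 A rapidly convergent iteration method and non-linear differential equations II {\em Ann. Scuola Norm. Sup. Pisa} {\bf 20} 499
\bibitem{fathi} Fathi A 2008 {\em Weak KAM Theorem in Lagrangian Dynamics} (lecture notes)
\bibitem{BP} Beauchard K and Pozzoli E 2024 Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms, arXiv:2410.02383
\bibitem{KPS} Kazandjian B, Pozzoli E and Sigalotti M 2025 Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations, arXiv:2509.24960
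\bibitem{KMP} Kazandjian B, Mohsen O and Pozzoli E 2026 The Lie algebra generated by gradient vector fields, arXiv:2607.26890
\bibitem{bost} Bost J-B 1986 Tores invariants des syst\`emes dynamiques hamiltoniens {\em Ast\'erisque} {\bf 133--134} 113
\bibitem{hamilton} Hamilton R S 1982 The inverse function theorem of Nash and Moser {\em Bull. Amer. Math. Soc.} {\bf 7} 65
\bibitem{CJ} Chandre C and Jauslin H R 2002 Renormalization-group analysis for the transition to chaos in Hamiltonian systems {\em Phys. Rep.} {\bf 365} 1
\bibitem{bangert} Bangert V 1988 Mather sets for twist maps and geodesics on tori {\em Dynamics Reported} {\bf 1} 1
\bibitem{SVM} Sanders J A, Verhulst F and Murdock J 2007 {\em Averaging Methods in Nonlinear Dynamical Systems} 2nd edn (New York: Springer)
\end{thebibliography}

\end{document}
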